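\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title{Diamonds from a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's theorem that $\lambda=\chi^+=2^\chi$
implies $\diamondsuit_S$ for every stationary
$S\subseteq\{\delta<\lambda:\cf(\delta)\ne\cf(\chi)\}$. It consists of one
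recursion of length $\chi$, in which each guess copies the first candidate
not yet refuted. The same recursion gives the version for $\lambda$-complete
filters, and Shelah's strong non-reflection theorem for the remaining
cofinality.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of Shelah's paper
\cite{Sh922}. We begin with the principle in question and the earlier work
on it.

\begin{definition}\label{def:diamond}
Let $S$ be a stationary subset of a regular uncountable cardinal $\lambda$.
The principle $\diamondsuit_S$ asks for sets $A_\delta\subseteq\delta$
($\delta\in S$) such that each $A\subseteq\lambda$ satisfies
$A\cap\delta=A_\delta$ for stationarily many $\delta\in S$.
\end{definition}

Jensen \cite{Je} introduced this principle and established it in $\mathbf L$.
For $\lambda=\chi^+$ it implies $2^\chi=\lambda$. Gregory \cite{Gr} and
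Shelah \cite{Sh108} showed that under GCH it holds for every stationary
$S\subseteq\chi^+$ which avoids the cofinality $\cf(\chi)$. By \cite{Sh460},
for $\chi\ge\beth_\omega$ the equation $2^\chi=\chi^+$ suffices for
$\diamondsuit_{\chi^+}$. Finally, in \cite{Sh922} Shelah proved that
$2^\chi=\chi^+$ always suffices for the sets avoiding $\cf(\chi)$. The survey
\cite{Ri2} gives the full history.

The proof in \cite{Sh922} has two rounds. In the first, each
$\delta<\lambda$ is written as an increasing union of sets of size $<\chi$.
A diagonalization then finds one level of these filtrations, the same for all
$\delta$, which holds enough correct candidates for the initial segments of
any given function. In the second, a recursion shrinks these small sets of
candidates until their unions form a diamond sequence.

Komj\'ath \cite{Ko} simplified the presentation. The shortest proof known to
us is Rinot's \cite{Ri1}, which fits on a page. He shows that the sets $S$
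in question satisfy a guessing principle $\clubsuit^-_S$, and that
$\clubsuit^-_S$ and $2^\chi=\chi^+$ together imply $\diamondsuit_S$. For the
latter he runs $\chi$ shrinking recursions side by side, one for each small
set attached to $\delta$. (Our account of these two papers rests on
\cite{Ri2} and on recollection; nothing below depends on it.)

These proofs form a guess by pooling a set of candidates. Any member can
spoil such a guess, so the set must be small and must be named in advance.
We instead put \emph{all} the candidates at $\delta$ in a list of length
$\chi$, and at each point follow the first one that has not been refuted.
Now only a candidate standing ahead of a correct one can cause an error, so
no bound is needed until the recursion is over. This removes the first round
(or the parallel recursions), the filtrations, the shrinking sets and the
intermediate principle. The hypothesis on $S$ is used once, in the last line:
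a non-decreasing cofinal map from $\delta$ to $\chi$ forces
$\cf(\delta)=\cf(\chi)$.

The plan of collecting $\chi$ counterexamples into one function, so that each
of them refutes a candidate, is Shelah's. So is the way Section~\ref{sec:snr}
merges candidates along a club. Following the first unrefuted hypothesis is
Gold's identification by enumeration \cite{Go}, known in set theory as the
$\mu$-strategy of Hardin and Taylor \cite{HT}. Our contribution is to apply
that rule, point by point, inside Shelah's recursion; we know of no earlier
proof of the theorem that does so. No result from these papers is used below.

We make no progress on the following question of Shelah.

\begin{problem}
If $\chi$ is singular and $2^\chi=\chi^+$, must $\diamondsuit_S$ hold for
$S=\{\delta<\chi^+:\cf(\delta)=\cf(\chi)\}$?
\end{problem}

\begin{notation}
1) $\chi$ is an infinite cardinal and $\lambda>\chi$ is regular. We write
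$S^\lambda_\kappa$ for $\{\delta<\lambda:\cf(\delta)=\kappa\}$, and
$\acc(C)$ for the set of limit ordinals $\zeta<\sup(C)$ with
$\sup(C\cap\zeta)=\zeta$.

\noindent
2) Filters are proper, and $\cD_\lambda$ is the club filter. For a filter $D$
on $\lambda$, $D^+$ is the family of sets meeting every member of $D$. For
$S\in D^+$, $D+S$ is the filter generated by $D\cup\{S\}$.
\end{notation}

\section{Diamond on successor cardinals}

The next notion appears only in the second part of the theorem.

\begin{definition}
For $S\subseteq S^\lambda_\kappa$, \emph{strong non-reflection}
$\SNR(\lambda,S,\kappa)$ says that there is $h:\lambda\to\kappa$ such that,
for all $\delta\in S$ outside a non-stationary set, $h$ is strictly
increasing on some club of $\delta$.
\end{definition}

Here is the theorem, \cite[Claim 2.3]{Sh922}.

\begin{claim}[Shelah]\label{main}
Let $\lambda=\chi^+=2^\chi$, and let $S\subseteq\lambda$ be stationary.

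\noindent
1) If no member of $S$ has cofinality $\cf(\chi)$, then $\diamondsuit_S$
holds.

\noindent
2) If $\aleph_0<\kappa=\cf(\chi)<\chi$, $S\subseteq S^\lambda_\kappa$ and
$\diamondsuit_S$ fails, then $\SNR(\lambda,S,\kappa)$ holds.
\end{claim}

As in \cite{Sh922}, it costs nothing to guess functions and to allow other
filters.

\begin{definition}
For a filter $D$ on $\lambda$, a \emph{$D$-diamond sequence} is a sequence of
functions $d_\delta:\delta\to\lambda$ ($\delta<\lambda$) such that
$\{\delta<\lambda:x\rest\delta=d_\delta\}\in D^+$ for every
$x:\lambda\to\lambda$. We write $\diamondsuit_D$ if there is one.
\end{definition}

\begin{claim}\label{general}
Let $\lambda=\chi^+=2^\chi$, and let $D\supseteq\cD_\lambda$ be a
$\lambda$-complete filter on $\lambda$.

\noindent
1) If $S\in D^+$ and no member of $S$ has cofinality $\cf(\chi)$, then
$\diamondsuit_{D+S}$ holds.

\noindent
2) If $\aleph_0<\kappa=\cf(\chi)<\chi$, $S\subseteq S^\lambda_\kappa$ belongs
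to $D$ and $\diamondsuit_D$ fails, then $\SNR(\lambda,S',\kappa)$ holds for
some $S'\subseteq S$ which belongs to $D$.
\end{claim}

\begin{proof}[Proof of \ref{main}]
Take $D=\cD_\lambda+S$ in \ref{general}. A $D$-diamond sequence gives
$\diamondsuit_S$ by $A_\delta=\{\gamma<\delta:d_\delta(\gamma)=1\}$, and a
member of $D$ contains all of $S$ but a non-stationary set.
\end{proof}

\begin{proof}[Proof of \ref{general}(1)]
Replacing $D$ by $D+S$, we may assume $S\in D$. Suppose that
$\diamondsuit_D$ fails. We shall find a member of $S$ of cofinality
$\cf(\chi)$.

Let $\cF$ be the set of all functions $f:\chi\times\alpha\to\lambda$ with
$\alpha<\lambda$. We regard them as arrays with $\chi$ rows. As
$\lambda^\chi=\lambda$, we can write $\cF=\{f_\beta:\beta<\lambda\}$. As
$\lambda=\chi^+$, for each $\delta<\lambda$ we can fix a list, repetitions
allowed,
\begin{enumerate}
\item[$\circledast_1$] $\langle f^\delta_i:i<\chi\rangle$ enumerating
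$\{f_\beta:\beta\le\delta\}$.
\end{enumerate}

We build $g:\chi\times\lambda\to\lambda$ one row at a time. Let
$\varepsilon<\chi$, and suppose the rows before $\varepsilon$ have been
chosen. For $\gamma<\delta<\lambda$ put
\begin{enumerate}
\item[$\circledast_2$]
$d^\varepsilon_\delta(\gamma)=f^\delta_i(\varepsilon,\gamma)$, where $i$ is
least such that $(\varepsilon,\gamma)\in\Dom(f^\delta_i)$ and
$f^\delta_i\rest(\varepsilon\times\lambda)\subseteq g$; if there is no such
$i$, the value is $0$.
\end{enumerate}
Since $\langle d^\varepsilon_\delta:\delta<\lambda\rangle$ is not a
$D$-diamond sequence, we can choose row $\varepsilon$ of $g$ and a set
$E_\varepsilon\in D$ so that
\begin{enumerate}
\item[$\circledast_3$] for each $\delta\in E_\varepsilon$ there is
$\gamma<\delta$ with $g(\varepsilon,\gamma)\ne d^\varepsilon_\delta(\gamma)$.
\end{enumerate}
This completes the recursion. Let
$E=\bigcap_{\varepsilon<\chi}E_\varepsilon\in D$. For $\gamma<\delta<\lambda$
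let
\begin{enumerate}
\item[$\circledast_4$] $r_\delta(\gamma)$ be the least $i<\chi$ such that
$f^\delta_i=g\rest(\chi\times\alpha)$ for some $\alpha>\gamma$, or $\chi$ if
there is none.
\end{enumerate}
Each $r_\delta$ is non-decreasing. The main point is:
\begin{enumerate}
\item[$\circledast_5$] if $\delta\in E$, then
$\sup_{\gamma<\delta}r_\delta(\gamma)=\chi$.
\end{enumerate}
Otherwise, fix $j<\chi$ above all values of $r_\delta$. Given
$\varepsilon<\chi$, take $\gamma$ as in $\circledast_3$. The index
$r_\delta(\gamma)$ meets both requirements of $\circledast_2$, so the index
$i$ used there exists and is below $j$. The function $f^\delta_i$ agrees with
$g$ in the rows before $\varepsilon$, but not at $(\varepsilon,\gamma)$. Thus
every $\varepsilon<\chi$ is the first row in which some $f^\delta_i$, $i<j$,
disagrees with $g$. As $|j|<\chi$, this is impossible, and $\circledast_5$ is
proved.

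Finally, let
\begin{enumerate}
\item[$\circledast_6$] $E_*$ be the club of limit ordinals $\delta<\lambda$
such that $g\rest(\chi\times\alpha)\in\{f_\beta:\beta<\delta\}$ for all
$\alpha<\delta$.
\end{enumerate}
Take $\delta\in S\cap E\cap E_*$. By $\circledast_1$ and $\circledast_6$, all
values of $r_\delta$ are below $\chi$. So $r_\delta:\delta\to\chi$ is
non-decreasing and cofinal, whence $\cf(\delta)=\cf(\chi)$.
\end{proof}

The steps $\circledast_2$--$\circledast_5$ used neither cardinal arithmetic
nor the way the lists were chosen. So we have also proved the following.

\begin{observation}\label{lists}
Let $D$ be a $\chi^+$-complete filter on $\lambda$ for which $\diamondsuit_D$
fails. For each $\delta<\lambda$ let $\langle f^\delta_i:i<\chi\rangle$ be any
sequence of members of $\cF$. Then there are
$g:\chi\times\lambda\to\lambda$ and $E\in D$ such that the functions
$r_\delta$ defined by $\circledast_4$ satisfy $\circledast_5$.
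\end{observation}

\begin{remark}
This contains the criterion \cite[Claim 2.5(2)]{Sh922}. Suppose that
$\lambda^\chi=\lambda$, that $D$ is $\chi^+$-complete, and that
$P_\delta\subseteq\bigcup_{\alpha<\lambda}{}^\alpha\lambda$ has size $<\chi$
for each $\delta<\lambda$. Suppose also that for every $x:\lambda\to\lambda$,
\[
\{\delta<\lambda:\delta=\sup\{\alpha<\delta:x\rest\alpha\in P_\delta\}\}
\in D^+.
\]
Then $\diamondsuit_D$ holds. Indeed, a bijection between $\lambda$ and
${}^\chi\lambda$ identifies ${}^\alpha\lambda$ with
${}^{\chi\times\alpha}\lambda$ for all $\alpha\le\lambda$. Let the list at
$\delta$ have $P_\delta$ in its first $|P_\delta|$ places. For every $g$, the
set of $\delta$ such that $r_\delta$ is bounded by $|P_\delta|$ is then in
$D^+$, so the conclusion of \ref{lists} cannot hold.
\end{remark}

\section{Failure on $S^\lambda_{\cf(\chi)}$}\label{sec:snr}

For the second part of the theorem we apply \ref{lists} to other lists.

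\begin{proof}[Proof of \ref{general}(2)]
Keep the lists of $\circledast_1$, and let
$\langle\chi_\nu:\nu<\kappa\rangle$ be increasing and cofinal in $\chi$. For
$\delta\in S$ fix a club $C_\delta=\{\zeta_{\delta,\xi}:\xi<\kappa\}$ of
$\delta$ of order type $\kappa$, and interleave the lists of its members:
\begin{enumerate}
\item[$\boxplus_1$]
$\hat f^\delta_{\kappa\cdot i+\xi}=f^{\zeta_{\delta,\xi}}_i$ for $i<\chi$ and
$\xi<\kappa$.
\end{enumerate}
Products here are ordinal products. Since $\chi$ is a cardinal above
$\kappa$, we have $\kappa\cdot\chi=\chi$, so the new list has length $\chi$.
For $\delta\notin S$ let $\hat f^\delta_i=f^\delta_i$.

Apply \ref{lists} to the new lists, obtaining $g$ and $E$. For this $g$,
define $E_*$ by $\circledast_6$, and let $r_\delta$ and $\hat r_\delta$ be
given by $\circledast_4$ for the old and the new lists respectively. Thus
$\hat r_\delta$ has supremum $\chi$ whenever $\delta\in E$.

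If $\zeta\in E_*$ and $\cf(\zeta)\ne\kappa$, then $r_\zeta$ is a
non-decreasing map from $\zeta$ into $\chi$, so it is bounded. For such
$\zeta$ let
\begin{enumerate}
\item[$\boxplus_2$] $h(\zeta)$ be the least $\nu<\kappa$ such that all values
of $r_\zeta$ are below $\chi_\nu$.
\end{enumerate}
For all other $\zeta<\lambda$ let $h(\zeta)=0$.

Let $S'=S\cap E\cap\acc(E_*)\in D$, and fix $\delta\in S'$. As $\kappa$ is
uncountable, $C=\acc(C_\delta)\cap E_*$ is a club of $\delta$, of order type
$\kappa$. Its members have cofinality $<\kappa$, so $\boxplus_2$ applies to
them. We claim that
\begin{enumerate}
\item[$\boxplus_3$] for each $\nu<\kappa$, the set
$\{\zeta\in C:h(\zeta)\le\nu\}$ is bounded in $\delta$.
\end{enumerate}
If not, every $\gamma<\delta$ lies below some $\zeta\in C_\delta$ with
$r_\zeta(\gamma)<\chi_\nu$. By $\boxplus_1$ we get
$\hat r_\delta(\gamma)<\kappa\cdot\chi_\nu$ for all $\gamma<\delta$. Since
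$\kappa\cdot\chi_\nu<\chi$, this contradicts $\delta\in E$.

By $\boxplus_3$, for each $\zeta\in C$ there is $b(\zeta)<\delta$ such that
$h(\eta)>h(\zeta)$ for all $\eta\in C\setminus b(\zeta)$. The set
\[
\{\eta\in C:b(\zeta)\le\eta\text{ for all }\zeta\in C\cap\eta\}
\]
is a club of $\delta$, because the order type of $C$ is regular and
uncountable. On this club $h$ is strictly increasing. Hence $h$ witnesses
$\SNR(\lambda,S',\kappa)$.
\end{proof}

\begin{remark}
The filter version \cite[Claim 2.5(3)]{Sh922} is worded with $S$ in place of
$S'$. The argument given there, like ours, treats those $\delta\in S$ which
lie in a suitable member of $D$. For $D=\cD_\lambda+S$, the case needed in
\ref{main}(2), the two wordings are equivalent.
\end{remark}

\end{document}
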